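# Breaking Multistep Parameter Modulation in Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Multistep parameter modulation protects chaotic switching against return-map attacks by representing each bit with one of $n$ parameter values. The best ciphertext-only attack known to us searches $2\binom{2n}{n}$ bit assignments, which has led to the view that $n\ge 50$ is secure. This paper shows that no $n$ is secure for the scheme as published, in which the values are used cyclically. Even for a perfectly random plaintext, the assignment is found up to complementation in $O(n)$ operations from $(9/2+2/\pi+o(1))n$ intercepted bits on average. The limit law of the required length is obtained in closed form, and no attack has a better limiting success probability. When the values are drawn at random, a polynomial-time attack is given for every stationary ergodic source except the fair coin, for which no ciphertext-only attack exists. Alternative driving does not stop these attacks, and the later controlled modulation with a public rule is also broken.

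## 1. Introduction

Synchronization of chaotic systems [Pecora & Carroll, 1990] underlies many analog encryption schemes. One of the simplest is chaotic switching, in which each plain-bit selects a parameter of the transmitter [Cuomo & Oppenheim, 1993]. Such schemes have been attacked by nonlinear prediction [Short, 1994], by parameter identification [Vaidya & Angadi, 2003; Orue et al., 2006], and by return maps built from the extrema of the transmitted signal [Pérez & Cerdeira, 1995].

Against return maps, Palaniyandi & Lakshmanan [2001] proposed multistep parameter modulation, combined with alternative driving by two transmitter variables. Li et al. [2006] lowered its estimated ciphertext-only complexity from $2^{6n}$ to $2\binom{2n}{n}$ and concluded that $n\ge50$ is needed. The designers accepted this threshold and proposed a controlled variant to avoid its cost [Palaniyandi & Lakshmanan, 2006]. All these estimates are exponential, because they assume that assignments must be tried one by one.

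This paper removes that search. Our main results concern the published, cyclic choice of values. We give a linear-time attack that needs no plaintext redundancy (Theorem 1), and we determine exactly how much ciphertext it, or any other attack, asymptotically requires (Theorem 2). We then treat misread symbols (Theorem 3) and the random choice of values, which the designers mention as an option and Li et al. assume in their known-plaintext analysis (Theorem 4).

Several ideas come from earlier work. King & Bahler [1993] observed that homophones used in a fixed order can be grouped without frequency analysis. Our conflict graph is the complement of the graph represented by a word [Kitaev, 2017]. The separation of interleaved sources was studied in greater generality by Batu et al. [2004] and Seroussi et al. [2012]. We know of no earlier linear-time guarantee or exact ciphertext length for the present problem. The Gaussian probability in Lemma 2(a) is due to Slepian [1961]. Theorem 4 adapts the spectral method for planted constraint problems [Feldman et al., 2015] to overlapping, dependent observations. Its first-order Markov case is a block Markov chain, already treated by Sanders et al. [2020].

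Section 2 recalls the scheme and fixes the attack model. Section 3 gives the attack on cyclic selection, and Sec. 4 determines the ciphertext it needs. Random selection is the subject of Sec. 5, and alternative driving and controlled modulation are the subject of Sec. 6. Section 7 concludes.

## 2. Multistep Parameter Modulation and Earlier Attacks

The transmitter is the Lorenz system

$$\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz,\tag{1}$$

with fixed $\sigma,r>0$. During the $t$-th plain-bit $m_t$, the parameter $b$ takes a value $c_t$ from a set $\mathcal A$ of $2n$ numbers, where $n\ge3$. The key splits $\mathcal A$ into two ordered lists $L_0,L_1$ of length $n$, and $c_t$ is taken from $L_{m_t}$ in one of two ways.

* **Cyclic selection.** Successive bits equal to $i$ use successive entries of $L_i$, and the list restarts after its last entry.
* **Random selection.** Each $c_t$ is uniform on $L_{m_t}$, independently given the plaintext.

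The published example is cyclic, with $L_1=(3.1,3.3,\dots,3.9)$ and $L_0=(3.2,3.4,\dots,4.0)$. We allow arbitrary secret orders, so interception may start at any bit.

Li et al. [2006] found that the strips of the return map are arranged according to the value of $b$, so that the attacker can read off $c_t$. We adopt their model: the attacker knows $\mathcal A$ and observes the *symbols* $c_1,\dots,c_N$. Section 6 shows how to compute the symbols exactly from a noise-free waveform. Our attacks only use equality of symbols, so in operation counts we regard them as the integers $1,\dots,2n$.

The attacker's goal is the *partition*, meaning the unordered pair of sets underlying $L_0$ and $L_1$. It gives the whole plaintext up to one global complementation, which a single known bit resolves. This ambiguity is unavoidable, since exchanging the lists and complementing the plaintext preserves the ciphertext. A key or partition is *consistent* if it can produce the observed symbols from some plaintext.

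A plaintext is *fair* if its bits are independent and uniform. We write $\varepsilon_t=(-1)^{m_t}$ and $D_t=\varepsilon_1+\dots+\varepsilon_t$. All limits are taken as $n\to\infty$.

## 3. Breaking Cyclic Selection

Say that two symbols *conflict* if one of them occurs twice with no occurrence of the other in between. Let $G_N$ be the graph on $\mathcal A$ whose edges are the conflicts in $c_1,\dots,c_N$.

**Lemma 1.** *A partition of $\mathcal A$ into two $n$-sets is consistent if and only if neither set contains an edge of $G_N$. In particular, if $G_N$ is connected, its unique 2-colouring is the true partition.*

*Proof:* Two entries of one list never conflict. Conversely, let an $n$-set contain no edge, and delete from the ciphertext all symbols outside it. Between two occurrences of a remaining symbol, all $n-1$ others occur. Hence no symbol repeats within $n$ consecutive places, and the remaining sequence follows a cyclic ordering of the set. The two orderings obtained in this way form a consistent key. ∎

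The attack is therefore to 2-colour $G_N$. The graph may have order $n^2$ edges, but they need not all be found.

**Theorem 1.** *For every key and every plaintext, the components of $G_N$ and a proper 2-colouring can be computed in $O(N+n)$ operations. If $G_N$ is disconnected, then there is an $s\in\{1,\dots,2n-1\}$ such that the plaintext has at most $n$ zeros and at most $n$ ones in each of the blocks*

$$I_j=\big(s+2n(j-1),\ s+2nj\big]\cap[1,N],\qquad j=0,1,2,\dots$$

*Proof:* Place the symbols in a queue in order of first occurrence, with unseen symbols last. At step $t$, move $c_t$ to the back. At its first occurrence a symbol is at the front. At a later occurrence, the symbols in front of it are exactly those unused since its previous occurrence. Thus the edges of $G_N$ are exactly the pairs $\{c_t,v\}$ with $v$ in front of $c_t$ just before step $t$.

To find the components, store the queue as a linked list and keep an initial segment of it marked. The marked symbols will always belong to one list and be connected by recorded edges. Process $u=c_t$ as follows.

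1. If $u$ is at the front, remove its mark if it has one.
2. Otherwise $u$ conflicts with the front symbol, so it is unmarked. Record this edge. Then walk from the end of the marked segment to $u$, marking each symbol $v$ passed and recording the edge $\{u,v\}$.
3. Move $u$ to the back.

In case 2, all symbols in front of $u$ lie in the list not containing $u$, so the invariant is preserved. The recorded edges belong to $G_N$ and connect $u$ to every symbol in front of it. They therefore give the same components as $G_N$. At most $N$ marks are removed, so at most $N+2n$ are created. Breadth-first search on the $O(N+n)$ recorded edges completes the computation.

For the second claim, label each symbol by its component and read the labels along the queue. Just before step $t$, the symbol $c_t$ and all symbols in front of it have the same label. Hence *every step rotates the word of labels by one place*.

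If $G_N$ is disconnected, the initial word has different labels in some positions $s$ and $s+1$. For $t\in I_j$, put $p_t=s+2nj-t+1\le 2n$. Just before step $t$, positions $p_t$ and $p_t+1$ (modulo $2n$) carry different labels.

Suppose that $t<t'$ are consecutive occurrences of a symbol $u$ within one block. After step $t$ it is in position $2n$, and each step advances it by at most one place. Just before step $t'$, its position is therefore at least

$$2n-(t'-t-1)\ \ge\ p_{t'}+1.$$

Then positions $p_{t'}$ and $p_{t'}+1$ both carry the label of $u$, a contradiction. So no symbol repeats within a block, and a block contains at most $n$ bits of each kind. ∎

Call $2n$ consecutive bits *balanced* if exactly $n$ of them are zeros. The attack can fail only if all complete blocks are balanced for some $s$.

**Corollary 1.** *Suppose that any $2n$ consecutive bits are balanced with probability at most $q$, conditionally on the earlier bits. With $N=2n(k+1)$, the attack fails with probability at most*

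$$(2n-1)\,q^k.\tag{2}$$

*For a fair plaintext one may take $q=\binom{2n}{n}4^{-n}\le(\pi n)^{-1/2}$.*

*Proof:* For each of the $2n-1$ values of $s$, the blocks $I_1,\dots,I_k$ are complete and disjoint. ∎

Table 1 evaluates this bound. At the size previously regarded as secure, a linear-time computation on 700 symbols replaces about $2^{97}$ trials.

**Table 1.** Exhaustive search compared with the new attack, for a fair plaintext.

| $n$ | 10 | 20 | 30 | 40 | 50 |
|---|---|---|---|---|---|
| Assignments searched in [Li et al., 2006] | $2^{18.5}$ | $2^{38}$ | $2^{57.7}$ | $2^{77.5}$ | $2^{97.3}$ |
| Symbols for which (2) is below $10^{-4}$ | 180 | 320 | 420 | 560 | 700 |

Some hypothesis on the plaintext is necessary. If it is a concatenation of pairs $01$ and $10$, then for each $i$ the $i$-th entries of the two lists can be exchanged, however long the ciphertext is.

## 4. The Amount of Ciphertext Needed Against Cyclic Selection

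Let $T$ be the least $N$ for which $G_N$ is connected. Let $U$ be the least $N$ for which only one partition is consistent. By Lemma 1, $U\le T$. We show that both have the limit law

$$F(\kappa)=\begin{cases}0,&\kappa<2,\\[2pt] \dfrac12+\dfrac{\arcsin(\kappa-2)-\sqrt{1-(\kappa-2)^2}}{\pi},&2\le\kappa\le3,\\[6pt] 1,&\kappa>3,\end{cases}$$

after division by $2n$. Thus the success probability jumps from $0$ to $1/2-1/\pi$ at $4n$ symbols and reaches $1$ at $6n$.

We need three facts about $S(\tau)=B(\tau+1)-B(\tau)$, where $B$ is standard Brownian motion.

**Lemma 2.** *Let $0<\rho<1$, and let $I\subset[0,\infty)$ be a closed interval of length $1-\rho$.*

*(a) The probability that $S$ has no zero in $I$ is $F(2+\rho)$.*

*(b) Almost surely, if $S$ has a zero in $I$, it changes sign infinitely often in the interior of $I$.*

*(c) Almost surely, no $\tau\in[0,\rho]$ satisfies $S(\tau)=S(\tau+1)=0$.*

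*Proof:* By stationarity, take $I=[0,h]$ with $h=1-\rho$. The processes $B_i(\tau)=B(i+\tau)-B(i)$, $i=0,1,2$, are independent Brownian motions on $[0,1]$. The processes $X=B_1-B_0$ and $Y=B_1+B_0$ are independent, and

$$S(\tau)=\tfrac12\big(Y(1)-X(1)\big)+X(\tau),\qquad 0\le\tau\le1.$$

On $[0,h]$, the bridge $X(\tau)-\tau X(h)/h$ is independent of $X(h),X(1),Y(1)$. So, given $S(0)=a$ and $S(h)=a'$, the process $S$ is a Brownian bridge with variance parameter 2. A bridge with nonzero endpoints changes sign infinitely often just after its first zero, which proves (b).

By reflection, this bridge avoids zero with probability $1-e^{-aa'/h}$ when $aa'>0$. The endpoints are standard normal with correlation $\rho$. Their density $\varphi$ has integral $\frac14+\frac{\arcsin\rho}{2\pi}$ over the positive quadrant. Also,

$$\varphi(a,a')\,e^{-aa'/h}=\frac{1}{2\pi\sqrt{1-\rho^2}}\exp\Big(-\frac{(a+a')^2}{2(1-\rho^2)}\Big),$$

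whose integral over that quadrant is $\sqrt{1-\rho^2}/(2\pi)$. Subtracting and doubling gives (a).

For (c), write $(S(\tau),S(\tau+1))=\xi+\Gamma(\tau)$ on $[0,\rho]$, where

$$\xi=\big(B_0(1)-B_0(\rho),\ B_1(1)-B_1(\rho)\big),$$
$$\Gamma=\big(B_0(\rho),B_1(\rho)\big)+(B_1-B_0,\ B_2-B_1).$$

The vector $\xi$ has a density and is independent of $\Gamma$. The path $\Gamma$ is a translate of a linear image of planar Brownian motion, so its range has zero area by Lévy's theorem [Mörters & Peres, 2010]. Hence $-\xi$ almost surely lies outside that range. ∎

**Theorem 2.** *For cyclic selection and a fair plaintext, $U/(2n)$ and $T/(2n)$ both converge in distribution to $F$, and*

$$\mathbb E U\sim\mathbb E T\sim\Big(\frac92+\frac2\pi\Big)n\approx5.14\,n.$$

*Suppose also that the key is uniform and independent of the plaintext, and fix $\kappa\ne2$. The largest probability with which any attack finds the partition from $\lfloor2n\kappa\rfloor$ symbols tends to $F(\kappa)$. The attack of Theorem 1 attains this limit in $O(n)$ operations.*

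*Proof:* Put $N=\lfloor2n\kappa\rfloor$ and $W_s=D_{s+2n}-D_s$. Then $W_s=0$ exactly when the bits in $(s,s+2n]$ are balanced. By Donsker's theorem, the linear interpolation of $\tau\mapsto W_{2n\tau}/\sqrt{2n}$ converges in distribution to $S$ in $C[0,2]$.

**Step 1: success of the attack.** Let $\kappa=2+\rho$ with $0<\rho<1$. If $G_N$ is disconnected, take $s$ from Theorem 1. The block $I_1$ is complete, so $W_s=0$. If $s\le2n\rho$, then $I_2$ is also complete, so $W_{s+2n}=0$.

The rescaled process therefore has a zero in $[\rho,1]$, or vanishes at both $\tau$ and $\tau+1$ for some $\tau\in[0,\rho]$. These conditions define a closed subset of $C[0,2]$. The portmanteau theorem and Lemma 2(a),(c) give

$$\limsup\mathbb P(T>N)\le1-F(\kappa).\tag{3}$$

**Step 2: a source of ambiguity.** Call $(u,v)\in L_0\times L_1$ *exchangeable* if both symbols occur in $c_1,\dots,c_N$, and occur only as adjacent pairs $uv$. Exchange $u$ and $v$ in the key, and replace the corresponding plaintext pairs $01$ by $10$. The ciphertext is unchanged. Since $n\ge3$, different exchangeable pairs give different false partitions. If $J$ is the number of such pairs, at least $J+1$ partitions are consistent.

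We will prove that, for every fixed $j$ and every $\kappa\in(1,2)\cup(2,3)$,

$$\liminf\mathbb P(J\ge j)\ge1-F(\kappa).\tag{4}$$

Fix a small $\delta>0$. Let $E$ be the event that no symbol repeats within any subinterval of $[1,N]$ of length at most $(2-\delta)n$. It holds whenever $\max_{t\le N}|D_t|\le\delta n/2$, so $\mathbb P(E)\to1$.

First let $1<\kappa<2$, and consider $s$ with $s/(2n)\in[\kappa-1+\delta,1-\delta]$. On $E$, for large $n$, neither $[1,s+2]$ nor $[s+1,N]$ contains a repeated symbol. So $c_{s+1}$ and $c_{s+2}$ each occur only once, and they form an exchangeable pair whenever $m_{s+1}m_{s+2}=01$. The number of such $s$ tends to infinity in probability. This proves (4) in this range.

**Step 3: ambiguity for $\kappa=2+\rho$.** Let $\mathcal I$ be the set of integers $s$ with $s/(2n)\in[\rho+\delta,1-\delta]$. Call $s\in\mathcal I$ *good* if $W_s=0$ and

$$m_{s+1}m_{s+2}=m_{s+2n+1}m_{s+2n+2}=01.\tag{5}$$

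For a good $s$, each symbol occurs once in $(s,s+2n]$, and $c_{s+1}c_{s+2}=c_{s+2n+1}c_{s+2n+2}$. On $E$, there are no repetitions in $[1,s+2]$ or in $[s+2n+1,N]$. These two symbols thus occur nowhere else, and they are exchangeable. On $E$ we therefore have $J\ge J'$, where $J'$ is the number of good $s$.

Let $Z$ be the number of zeros of $W$ in $\mathcal I$. The values of $W$ are even and its steps lie in $\{0,\pm2\}$, so every sign change passes through a zero. Having at least $2M$ sign changes in $(\rho+\delta,1-\delta)$ is an open condition on a continuous path. By Lemma 2(a),(b), for every $M$,

$$\liminf\mathbb P(Z\ge2M)\ge1-F(\kappa+2\delta).\tag{6}$$

It remains to show that many zeros produce good positions. Some care is needed, because $W_s$ depends on the bits $m_{s+1},m_{s+2}$. For an integer $a$, define

$$W^a_s=a+\sum_{i\le s}(\varepsilon_{2n+i}-\varepsilon_i),$$

so that $W=W^a$ on the event $D_{2n}=a$. Let $A_a$ be the event that $W^a$ has at least $2M$ zeros in $\mathcal I$, and fewer than $j$ of its zeros there satisfy (5).

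Examine these zeros in order, skipping any that immediately follows an examined one. On $A_a$, at least $M$ are examined. They are stopping times for the independent pairs $(\varepsilon_i,\varepsilon_{2n+i})$, $i\le 2n$, and each satisfies (5) with conditional probability $1/16$. Hence

$$\mathbb P(A_a)\le p_M:=\mathbb P\big(\mathrm{Bin}(M,1/16)<j\big).$$

The event $A_a$ involves only the pairs with $i\le2n(1-\delta)+2$. For large $n$, the sum $D_{2n}$ contains at least $\delta n$ further independent signs. Given those pairs, it thus takes any particular value with probability at most $(\delta n)^{-1/2}$. Sum over $|a|\le K\sqrt n$, with $K\ge1$, and apply Chebyshev's inequality to the other values:

$$\mathbb P(Z\ge2M,\ J'<j)\le\frac{2}{K^2}+\frac{3K}{\sqrt\delta}\,p_M.$$

Combine this with (6). Letting $M\to\infty$, then $K\to\infty$, then $\delta\to0$ proves (4).

**Step 4: conclusion.** Since $J\ge1$ implies $U>N$, and $U\le T$, inequalities (3) and (4) give both limit laws. The ranges $\kappa\le1$ and $\kappa\ge3$ follow by monotonicity.

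By (2), $\mathbb P(T>2n(k+1))\le(\pi n)^{-(k-2)/2}$ for $k\ge2$, so $T/n$ and $U/n$ are uniformly integrable. The mean of $F$ is

$$2+\frac1\pi\int_0^1\frac{\rho(1+\rho)}{\sqrt{1-\rho^2}}\,d\rho=\frac94+\frac1\pi,$$

which gives the stated expectations.

Finally, a consistent key determines its plaintext, and all plaintexts are equally likely. For a uniform key, all consistent keys are therefore equally likely given the ciphertext. If $\kappa>1$, every symbol has occurred with probability tending to one. In that case each consistent partition comes from exactly two keys, since the orders are forced. So any attack succeeds with probability at most $\mathbb P(J<j)+1/j+o(1)$. By (4), with $j\to\infty$, this is at most $F(\kappa)+o(1)$ for $\kappa\in(1,2)\cup(2,3)$. Monotonicity covers the remaining $\kappa\ne2$, and (3) gives attainment. ∎

The upper bound extends to other plaintexts. Step 1 uses only Donsker's theorem, so (3) holds for every source whose sums $D_t$ converge, after diffusive scaling, to a nondegenerate Brownian motion without drift.

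Bias helps the attacker further. Suppose that one bit value has limiting frequency $p>1/2$. For $N=O(n)$, each block of Theorem 1 then has length at most $n/p+o(n)<2n$. No block is complete, so at most two are nonempty, and $T\le(2/p+o(1))n$.

For large $n$ the strips are close together, and some symbols may be misread. A logarithmic factor in ciphertext compensates for a constant error rate. Suppose that each symbol $u$ is independently read as $v$ with probability $Q(u,v)$. Assume that $Q$ is doubly stochastic with diagonal entries at least $3/4$. Symmetric confusion between neighbouring strips is an example.

**Theorem 3.** *There is an absolute constant $C$ with the following property. For cyclic selection, a fair plaintext and $N=\lceil Cn\ln n\rceil$, with probability tending to one, the most frequent follower of each symbol $u$ in the sequence as read is its cyclic successor $u^+$ in its list. The two cycles of $u\mapsto u^+$ give the partition.*

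*Proof:* Put $R=N/(2n)$. Let $K(u,v)$ and $K'(u,v)$ count the adjacent pairs $uv$ in the true and the read sequence. With probability tending to one, every symbol occurs $(1+o(1))R$ times. At successive occurrences, $u$ is followed by $u^+$ independently with probability $1/2$, and otherwise by a symbol of the other list. For large $C$, Hoeffding's inequality gives $0.49R\le K(u,u^+)\le0.51R$ for all $u$, with probability tending to one.

Next let $u,v$ lie in different lists. For $v$ to follow $u$, the counter of the list of $v$ must have one particular residue modulo $n$. Between successive occurrences of $u$, this counter advances by independent negative binomial variables. Their law is unimodal with largest mass $O(n^{-1/2})$. Each residue therefore has probability at most $1/n+O(n^{-1/2})$.

The symbol $u$ occurs $O(\ln n)$ times. Discarding its first occurrence gives $\mathbb P(K(u,v)\ge6)=O\big((n^{-1/2}\ln n)^5\big)$. By a union bound, $K(u,v)\le5$ for all $2n^2$ such pairs, with probability tending to one.

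Condition on a true sequence with these properties. Then

$$\mathbb EK'(u,v)=\sum_{u',v'}K(u',v')\,Q(u',u)\,Q(v',v).$$

Pairs from different lists contribute at most 5, because the columns of $Q$ sum to one. For $v=u^+$, the mean is at least $0.49(3/4)^2R>0.275R$. For $v\ne u^+$, it is at most

$$0.51R\Big(Q(u^+,v)+\sum_{u'\ne u}Q(u',u)\Big)+5\le0.255R+5.$$

Splitting positions by parity writes $K'(u,v)$ as two sums of independent indicators, with total mean at most $0.51R+5$. By Bernstein's inequality, it deviates from its mean by $0.005R$ or more with probability at most $4e^{-cR}$, for an absolute $c>0$. A union bound over the $4n^2$ pairs finishes the proof when $C$ is large. ∎

## 5. Breaking Random Selection

With random selection and a fair plaintext, the symbols are independent and uniform on $\mathcal A$ under every key. No ciphertext-only attack can then learn anything, and this includes exhaustive search. Among stationary ergodic sources, this is the only exception.

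A random vector of signs is uniform exactly when all nonempty products of its coordinates have mean zero. So every other stationary source has some $k\ge1$ and lags $0=s_1<\dots<s_k<\ell$ with

$$\theta=\mathbb E\,\varepsilon_{t+s_1}\cdots\varepsilon_{t+s_k}\ne0.$$

A biased source allows $k=1$, and a source with any nonzero autocorrelation allows $k=2$. The source is fixed as $n$ grows, and the attacker needs only such lags.

We use the matrix Bernstein inequality [Tropp, 2012, Theorem 1.6]. Let $X_i$ be independent centred $d_1\times d_2$ matrices with $\|X_i\|\le L$, and let $v$ bound both $\|\sum\mathbb EX_iX_i^{\mathsf T}\|$ and $\|\sum\mathbb EX_i^{\mathsf T}X_i\|$. Then

$$\mathbb P\Big(\Big\|\sum X_i\Big\|\ge\zeta\Big)\le(d_1+d_2)\exp\Big(-\frac{\zeta^2}{2v+2L\zeta/3}\Big).\tag{7}$$

**Theorem 4.** *For random selection and a stationary ergodic source with $\theta\ne0$, a polynomial-time attack finds the partition from $O(n^{\lceil k/2\rceil}\ln n)$ symbols, with probability tending to one. The implied constant depends only on $k$, $\ell$ and $\theta$.*

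*Proof:* Put $d=2n$, $a=\lfloor k/2\rfloor$, $h=\lceil k/2\rceil$ and $N'=\lceil Cd^h\ln d\rceil$. Let $\chi\in\{\pm1\}^d$ equal $1$ on $L_0$ and $-1$ on $L_1$. Let $g_t=e_{c_t}-\mathbf 1/d$, where $e_u$ is a coordinate vector. Given the plaintext, the $g_t$ are independent, and

$$\mathbb Eg_t=\varepsilon_t\chi/d,\qquad\|g_t\|\le1,\qquad\mathbb Eg_tg_t^{\mathsf T}\preceq(2/d)I.\tag{8}$$

Take two intervals $\mathcal T_1,\mathcal T_2$ of $N'$ positions each, separated by a gap of length $\ell$. Put $\Theta_i=\sum_{t\in\mathcal T_i}\prod_j\varepsilon_{t+s_j}$. By the ergodic theorem, $|\Theta_1|,|\Theta_2|\ge|\theta|N'/2$ with probability tending to one. Condition on such a plaintext. Each sum below splits into $\ell$ sums of independent terms, according to $t\bmod\ell$. The letter $c$ denotes positive constants depending only on $k,\ell,\theta$.

**Step 1: an approximate partition.** This step is omitted if $k=1$. Form the $d^a\times d^h$ matrix

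$$M=\sum_{t\in\mathcal T_1}\Big(\bigotimes_{j\le a}g_{t+s_j}\Big)\Big(\bigotimes_{j>a}g_{t+s_j}\Big)^{\mathsf T}.$$

By (8), $\mathbb EM=\Theta_1d^{-k}\chi^{\otimes a}(\chi^{\otimes h})^{\mathsf T}$, which has rank one and norm $|\Theta_1|d^{-k/2}$. Apply (7) to each residue class, with $L=2$, $v=N'(2/d)^a$ and $\zeta=\|\mathbb EM\|/(16\ell)$. This gives

$$\mathbb P\big(\|M-\mathbb EM\|>\|\mathbb EM\|/16\big)\le2\ell d^h\exp(-cN'd^{-h}),$$

which tends to zero for large $C$.

Suppose that a rank-one matrix is perturbed by at most $\gamma\le1/4$ times its norm. A leading left singular unit vector of the result has a component of norm at most $\gamma/(1-\gamma)$ orthogonal to the original one. Up to sign, the two are thus within distance $2\gamma$.

The leading left singular vector of $M$ is therefore within $1/8$ of $\pm d^{-a/2}\chi^{\otimes a}$. Reshape it into a $d\times d^{a-1}$ matrix and apply the same fact again. This produces a vector within $1/4$ of $\pm\chi/\sqrt d$. Its sign vector $\psi\in\{\pm1\}^d$ differs from $\pm\chi$ in at most $d/16$ places. Hence $\lambda=\langle\psi,\chi\rangle/d$ satisfies $|\lambda|\ge7/8$.

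**Step 2: the exact partition.** Condition also on $\psi$, which is independent of the symbols used next. Form

$$V=\sum_{t\in\mathcal T_2}g_t\prod_{j=2}^k\langle g_{t+s_j},\psi\rangle.$$

Then $\mathbb EV=\Theta_2\lambda^{k-1}\chi/d$, where the product and $\lambda^{k-1}$ are 1 if $k=1$. Each coordinate of a summand is bounded by $2^{k-1}$ and has second moment at most $2\cdot4^{k-1}/d$. By the scalar case of (7), a coordinate of $V$ has the same sign as its mean except with probability $2\ell\exp(-cN'/d)$. For large $C$, a union bound gives $\operatorname{sign}V=\pm\chi$ with probability tending to one. All matrices used have at most $d^k$ entries, so the running time is polynomial. ∎

For $k\le2$ the order $n\ln n$ is optimal, even with known plaintext. Indeed, with $N\le\frac12n\ln n$, the coupon collector's bound leaves an unbounded number of symbols of each list unseen, and these are interchangeable. We do not claim that the exponent is optimal for $k\ge3$.

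The same observation corrects Theorem 1 of [Li et al., 2006], which gives $3n$ as the average length of their known-plaintext attack. That proof overlooks repetitions among the values collected before the last one. Write $H_n=\sum_{i\le n}1/i$.

**Proposition 1.** *If the symbols are independent and uniform, the mean number of known plain-bits needed to see all entries of one of the two lists is*

$$2n(2H_n-H_{2n})=2n\ln n+O(n).$$

*Proof:* Let the symbols arrive at the times of a unit-rate Poisson process. Their first arrival times are independent exponential variables with mean $2n$. The completion times $Y_0,Y_1$ of the two lists have mean $2nH_n$, and $\max(Y_0,Y_1)$ has mean $2nH_{2n}$. Now use $\min(Y_0,Y_1)=Y_0+Y_1-\max(Y_0,Y_1)$ and Wald's identity. ∎

## 6. Breaking Alternative Driving and Controlled Modulation

With alternative driving, $x$ is sent during odd bits and $y$ during even bits. Li et al. [2006] locate the switching times and then treat the two return maps separately. In fact both maps can be labelled with the same symbols. The following elimination is of the kind used in parameter identification attacks [Vaidya & Angadi, 2003], and we include it to complete the attack.

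**Proposition 2.** *Suppose that $\sigma$, $r$ and the bit intervals are known, and that the initial state is not on the $z$-axis. From the first $x$-driven bit onward, the noise-free signal gives the state and every $c_t$ explicitly, with or without alternative driving.*

*Proof:* While $x$ is sent, $y=x+\dot x/\sigma$. While $y$ is sent, $x$ solves $\dot x=\sigma(y-x)$, with its initial value supplied by continuity from the preceding bit. So $x$ and $y$ are known throughout.

The $z$-axis is invariant for every $b$, so the trajectory never meets it. Within one bit the solution is analytic. The function $x$ is not identically zero, since that would force $y\equiv0$. Nor is $z$, since that would give $xy\equiv0$, hence $y\equiv0$, and then $x\equiv0$. Away from isolated zeros, (1) therefore gives

$$z=r-\frac{\dot y+y}{x},\qquad c_t=\frac{xy-\dot z}{z}.$$

Continuity supplies $z$ at the remaining instants. ∎

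Hence all results of Secs. 3–5 hold unchanged under alternative driving.

Keeping $\sigma$ and $r$ secret helps little. At a switch from $x$ to $y$ where the signal jumps, the attacker sees $x$, $\dot x$ and $y$, and obtains $\sigma=\dot x/(y-x)$. The known function $w=(\dot y+y)/x$ satisfies $\dot w+xy=br-bw$. Two instants within one bit with different values of $w$ then give $b$ and $r$.

In controlled multistep modulation [Palaniyandi & Lakshmanan, 2006], the two lists are still used cyclically, but the list for bit $t$ has index $m_t\oplus f_t$. The control bit $f_t$ is computed from the transmitter's state. In the published example it is determined by the sign of $y$ at the start of the bit.

**Corollary 2.** *In the setting of Proposition 2, let $f_t$ be a public function of the intercepted trajectory up to the start of bit $t$. Let the plaintext be fair and independent of the key and the initial state. Then controlled multistep modulation is decrypted, up to complementation, from at most $(9/2+2/\pi+o(1))n$ intercepted bits on average.*

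*Proof:* The bit $m_t$ is independent of $f_t$ and of all earlier plain and control bits. So the sequence $m_t\oplus f_t$ is again fair, and Theorems 1 and 2 recover it up to complementation. Proposition 2 gives the trajectory, hence every $f_t$. ∎

If the control rule is secret, the attack still yields the trajectory and the masked bits $m_t\oplus f_t$, up to complementation. We make no claim about recovering an arbitrary secret rule.

## 7. Conclusion

The ciphertext-only security of multistep parameter modulation is not exponential in $n$. With the published cyclic selection, a linear-time attack succeeds on a perfectly random plaintext after about $5.14n$ bits on average, and no attack has a better limiting success probability. With random selection, every fixed stationary ergodic source that admits any ciphertext-only attack admits a polynomial-time one. Thus $n\ge50$ does not make the scheme secure, and neither does alternative driving or a public control rule.

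These results are analytical and assume that the symbols can be read, either exactly or with the errors allowed in Theorem 3. It remains open to determine the error rates of strip reading on a physical channel, and the least ciphertext length at which a positive error rate can be tolerated.
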